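\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\eps}{\epsilon}
\newcommand{\cU}{{\cal U}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\Large \bf Static Love numbers of black holes\\[0.3cm]
at all odd orders, and their running}\\[0.7cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule \vspace{0.3cm}
{\small \noindent \textbf{Abstract} \\[0.3cm]
The static tidal response of a four-dimensional Schwarzschild black hole vanishes at linear and quadratic order. At cubic order it was recently found to be non-zero and scale independent. We show that there are non-zero static Love numbers at every higher odd order, both purely electric and mixed electric-magnetic, and that they run. We obtain their leading logarithms to all orders, independently of the renormalization scheme. We also compute the quadrupolar $E^2B^2$ couplings, which enter the dynamics of a binary before the known electric ones.}
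\vspace{0.3cm}
\hrule

\section{Summary}

Gravitational waves from a binary inspiral carry information about the internal structure of its constituents. In the Effective Field Theory (EFT) framework \cite{nrgr} this information is contained in the coefficients, or {\it Love numbers}, of worldline operators built from the electric and magnetic parts of the Weyl tensor, $E_{ij}$ and $B_{ij}$, and their derivatives. In their 2014 report, Cardoso and Porto \cite{source} highlighted the vanishing of the electric-type coefficients of a four-dimensional black hole \cite{smolkin}, and concluded that its finite size effects have to be sought at higher orders, among the magnetic-type terms.

Much has been learned since. The linear static response vanishes for both parities \cite{nagar,poisson,hui}. So does the quadratic response \cite{riva,iteanu}, and the response to axisymmetric electric tides at every order \cite{gurlebeck,comb,kehagias}. Parra-Martinez and Podo traced these zeros to a discrete symmetry, and argued under an analyticity assumption that all static Love numbers vanish and do not run \cite{pmp}. Bucciotti then showed that the horizon breaks this symmetry at cubic order, and found an electric octupolar coupling which is non-zero and does not run \cite{bucciotti}. He left open both the magnetic sector and the question of running at the next order. Further cubic electric couplings were obtained by Zhang \cite{zhang} and by Parra-Martinez and Podo \cite{pmp2}. To our knowledge, no static Love number of a Schwarzschild black hole has been shown to be non-zero beyond cubic order, or to run, in classical four-dimensional General Relativity.\footnote{We know \cite{pmp2} only through the account in \cite{zhang}, and have not been able to consult the recent preprint \cite{complex}.}\\

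Here we go to all orders. We place a black hole of mass $M$ in an axisymmetric electric tide of amplitude $\eps$, for which the metric is known exactly. We then add an infinitesimal electric or magnetic tide with azimuthal number $m\geq2$ and multipole amplitudes $b_\ell$. The part of the worldline Lagrangian quadratic in these amplitudes is ($G=c=1$)
\begin{equation}
\cL=\frac{M}{8\pi}\,b\cdot K(\mu)\,b\,,\qquad K(\mu)=\sum_n\eps^nK_n(\mu)\,,\label{lag}
\end{equation}
where $\mu$ is the renormalization scale. The matrix $K_n$ collects operators with $n+2$ curvatures, that is, Love numbers of order $n+1$. Our results are the following.

{\it (i) Running.} The $K_n$ with $n\le3$ are independent of $\mu$. In each sector there is a real symmetric matrix $\gamma$ such that, for all $k\ge2$ and in any mass-independent scheme,
\begin{equation}
K_{2k}(\mu)=\frac{2^{k-2}}{(k-1)!}\,\gamma^k\,\log^{k-1}(\mu M)+\text{lower powers of }\log(\mu M)\,.\label{main}
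\end{equation}
In schemes which respect the symmetry of \cite{pmp} one also has $K_2=\gamma/2$.

{\it (ii) Non-vanishing.} In the magnetic sector $\gamma^k\neq0$ for all $k$, for every non-trivial background tide with finitely many multipoles and every $m\geq2$. In the electric sector the same holds for a quadrupolar background and $m=3$. Hence there are non-zero, running Love numbers at orders $5,7,9,\dots$, and no choice of scheme removes them.

{\it (iii) Quadrupoles.} For every $k\geq2$ the running already occurs among the operators $E^{2k}B^2$ without derivatives. For $k=1$, in a scheme which respects the symmetry, and for arbitrary $E_{ij}$ and $B_{ij}$,
\begin{equation}
\cL_{E^2B^2}=\frac{32M^9}{42525}\Big[49\,\tr E^2\,\tr B^2+8\,(\tr EB)^2-114\,\tr(E^2B^2)\Big].\label{EEBB}
\end{equation}

We build on two earlier ideas. At cubic order, the link between a logarithm in the applied tide, a branch point at the singularity and a finite Love number is due to \cite{bucciotti} (see also \cite{zhang}). Anomalous dimensions of multipole moments, and the use of monodromies, are familiar from tail effects and black hole scattering \cite{andiwalter,castro,ivanov}. In our case the tide plays the role of the frequency. All statements below hold order by order in $\eps$.

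\subsection{Distorted black holes:\\ Magnetic \& electric perturbations}\label{sec:pert}

We write a stationary metric as
\begin{equation}
ds^2=-e^{2\phi}(dt-A_idx^i)^2+e^{-2\phi}h_{ij}dx^idx^j\,.
\end{equation}
A black hole in an axisymmetric electric tide is a Weyl solution \cite{geroch}, with $A_i=0$ and
\begin{align}
\phi&=\frac12\log\frac{x-1}{x+1}+\eps\,U\,,\qquad U=\sum_na_nP_n(x)P_n(y)\,,\nonumber\\
\frac{h}{M^2}&=e^{2V}\Big(dx^2+\frac{x^2-1}{1-y^2}\,dy^2\Big)+(x^2-1)(1-y^2)\,d\varphi^2\,.
\end{align}
Here $y=\cos\theta$, the horizon is at $x=1$ and the singularity at $x=-1$. We take the sum to be finite. The absence of struts requires $U(1,1)=U(1,-1)$. The function $V=\eps V_1+\eps^2V_2$ vanishes at $y=\pm1$ and is determined by
\begin{gather}
\partial_xV_1=2(1-y^2)\,\frac{xU_x-yU_y}{x^2-y^2}\,,\qquad
\partial_yV_1=2\,\frac{y(x^2-1)U_x+x(1-y^2)U_y}{x^2-y^2}\,,\nonumber\\
\partial_\varrho V_2=\varrho\,\big(U_\varrho^2+U_z^2\big)\,,\qquad z=xy\,,\quad\varrho^2=(1-x^2)(1-y^2)\,.\label{V}
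\end{gather}
The polynomial $U$ is invariant under $x\leftrightarrow y$ and under $(x,y)\to(-x,-y)$. It is therefore a polynomial in $z$ and $\varrho^2$, and the numerators in the first line vanish at $x=\pm y$. It follows that $V_1$ and $V_2$ are polynomials divisible by $1-y^2$, respectively odd and even under $(x,y)\to(-x,-y)$.

Magnetic and electric perturbations of this background decouple by time reversal. We expand them in real orthonormal harmonics $Y_\ell\propto P_\ell^m(y)\cos m\varphi$, with fixed $m\geq2$. In both cases we will find an equation of the form
\begin{equation}
L_0w=\sum_{n\ge1}\eps^n\,\cU_nw\,,\qquad
L_0=\partial_x(x^2-1)\partial_x-\frac{4}{x^2-1}+\nabla^2_{S^2}\,.\label{master}
\end{equation}
At $\eps=0$ its growing and decaying solutions are $p_\ell Y_\ell$ and $q_\ell Y_\ell$, where
\begin{equation}
p_\ell=\frac{(x^2-1)P_\ell''(x)}{\sqrt{2N_\ell}}\,,\qquad
q_\ell=\frac{2(x^2-1)Q_\ell''(x)}{\sqrt{2N_\ell}}\,,\qquad N_\ell=\frac{(\ell+2)!}{(\ell-2)!}\,.
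\end{equation}
Standard properties of Legendre functions give
\begin{gather}
(x^2-1)(p_\ell'q_\ell-p_\ell q_\ell')=1\,,\qquad\int_{-1}^1p_\ell^2\,dx=\frac1{2\ell+1}\,,\nonumber\\
q_\ell=p_\ell\log\frac{x+1}{x-1}+\text{rational}\,.\label{pq}
\end{gather}
The derivation of \eqref{main} uses only four properties of \eqref{master}.
\begin{itemize}
\item[(a)] Each $\cU_n$ changes $\ell$ by a bounded amount, and is a differential operator in $x$ whose coefficients are rational, with poles at most at $x=\pm1$ and infinity.
\item[(b)] The equation is invariant under $\sigma:w(x,\hat n,\eps)\mapsto w(-x,-\hat n,-\eps)$, where $\hat n\in S^2$. This is the symmetry of \cite{pmp}, realized as a radial reflection as in \cite{bucciotti}.
\item[(c)] Solutions have an $x$-independent antisymmetric product $\Omega(u,v)$, which is odd under $\sigma$. It is bilinear in $u$, $v$ and their derivatives, with rational coefficients. At $\eps=0$ it is the Wronskian $(x^2-1)\int_{S^2}(v\,\partial_xu-u\,\partial_xv)$.
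\item[(d)] Every $p_\ell Y_\ell$ extends, to all orders in $\eps$, to a solution which is regular on the horizon. Regular solutions are meromorphic at $x=1$, and $\Omega$ vanishes on any pair of them.
\end{itemize}

{\it Magnetic perturbations.} To first order in $A_i$ the fields $\phi$ and $h_{ij}$ are unchanged, and $d(e^{4\phi}\star_h dA)=0$. We solve this with $e^{4\phi}\star_h dA=2\,d(e^{2\phi}w)$. Using $\nabla_h^2\phi=0$, the identity $d^2A=0$ becomes $\nabla_h^2w=4(\nabla\phi)^2w$. This is \eqref{master} with
\begin{equation}
\sum_n\eps^n\cU_n=8\eps\,U_x+4\eps^2\big[(x^2-1)U_x^2+(1-y^2)U_y^2\big]+m^2\,\frac{e^{2V}-1}{1-y^2}\,.\label{pot}
\end{equation}
Each $\cU_n$ is a polynomial of parity $(-1)^n$ under $(x,y)\to(-x,-y)$, which gives (a) and (b). The Wronskian is exactly conserved, which gives (c).

The regular solutions are those which are analytic and vanish at $x=1$. For them $e^{2\phi}w=\cO((x-1)^2)$, so that $dA$ is smooth and the metric is regular in ingoing coordinates. They exist at each order, because the source vanishes at $x=1$ and $L_0$ maps $(x-1)^j$ to $2(j^2-1)(x-1)^{j-1}+\cdots$. The Wronskian of two of them vanishes at $x=1$. This gives (d).\\

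{\it Electric perturbations.} The static equations are $R_{ij}[h]=2\,\partial_i\phi\,\partial_j\phi$. At each order in $\eps$, and for each $\ell\geq2$, we bring the perturbation to Regge-Wheeler form,
\[
\delta\phi=wY_\ell\,,\qquad
\delta h/M^2=\alpha Y_\ell\,dx^2+(x^2-1)\,\beta Y_\ell\,ds^2_{S^2}+2\zeta\,dx\,X_\ell\,,
\]
with $X_\ell$ an axial vector harmonic. This requires only differentiation and multiplication by rational functions. The polar trace-free angular equation, the two mixed equations and the radial constraint read
\[
\alpha\simeq0\,,\quad\zeta\simeq0\,,\quad\beta'+\frac{4w}{x^2-1}\simeq0\,,\quad
w'+\frac{2xw}{x^2-1}+\frac{(\ell-1)(\ell+2)}4\,\beta\simeq0\,,
\]
where $\simeq$ means equality up to sources linear in the lower orders. The remaining equations follow from the Bianchi identity. Eliminating $\alpha$, $\zeta$ and $\beta$ yields \eqref{master}, with property (a). Property (b) follows from the symmetry $\phi\to-\phi$ \cite{buchdahl}, since the background obeys $(\phi,h)\to(-\phi,h)$ under $(x,\hat n,\eps)\to(-x,-\hat n,-\eps)$.

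For $\Omega$ we take the flux, through a sphere of constant $x$, of the symplectic current of the action $\int\sqrt h\,[R-2(\nabla\phi)^2]$. It is conserved and gauge invariant, and it is odd under $\sigma$, which reverses the normal. At $\eps=0$ it may be evaluated at large $x$, where $\beta=\cO(w/x)$ and only the scalar contributes. Up to an overall constant it is then the Wronskian, which gives (c).

Finally, a horizon metric and a non-zero surface gravity determine a unique static vacuum solution, as a power series in the squared distance from the horizon \cite{frolov}. Perturbing the horizon metric of the Weyl solution thus produces a regular solution for each $\ell$. At every order in $\eps$ the corresponding $w$ is a Laurent series in $x-1$, which converges because $x=1$ is a regular singular point. The surface gravity is unchanged, so these perturbations are smooth on the Euclidean section. There $\Omega$ is proportional to the flux of the conserved four-dimensional symplectic current through $S^1\times S^2$. This surface bounds a smooth region, so the flux vanishes. This gives (d).

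\subsection{Effective field theory and the renormalization group}\label{sec:eft}

By (a), at each order in $\eps$ a solution of \eqref{master} has the large-distance form $w=\sum_jw^{[j]}\log^jx$. The sum is finite, and the $w^{[j]}$ are Laurent series in $1/x$. Let $\Res$ denote the coefficient of $1/x$, and $w_\ell^{[0]}$ the $Y_\ell$ component of $w^{[0]}$. We define applied and induced moments by
\begin{equation}
b_\ell=(2\ell+1)\Res\big(q_\ell\,w^{[0]}_\ell\big)\,,\qquad
s_\ell=(2\ell+1)\Res\big(p_\ell\,w^{[0]}_\ell\big)\,.\label{bs}
\end{equation}
At $\eps=0$ they are the coefficients of $p_\ell Y_\ell$ and $q_\ell Y_\ell$. They therefore fix the integration constants at each order, and we may label solutions by $(b,s)$. We let $\sigma$ act on large-distance series at fixed $\log x$. It then sends $(b,s)\to(b,-s)$ and $\eps\to-\eps$.

The equation contains no logarithms, so $\Gamma=\partial/\partial\log x$, taken at fixed $w^{[j]}$, maps solutions to solutions. The flow it generates preserves $\Omega$, which is a constant. It vanishes at $\eps=0$ and commutes with $\sigma$. Hence
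\begin{equation}
\Gamma=\begin{pmatrix}\Gamma_{bb}&\Gamma_{bs}\\ \Gamma_{sb}&\Gamma_{ss}\end{pmatrix},\qquad
\begin{array}{l}\Gamma_{bb},\ \Gamma_{ss}\ \text{even in $\eps$ and }\cO(\eps^2)\,,\\[2pt]
\Gamma_{bs},\ \Gamma_{sb}\ \text{odd in }\eps\,.\end{array}\label{parity}
\end{equation}
To define the moments at the scale $\mu$ we put $r=Mx$, write $\log x=\log\mu r+t$ with $t=-\log\mu M$, and apply \eqref{bs} to the terms free of $\log\mu r$. The result is $e^{t\Gamma}(b,s)$. By (d), the regular solutions form a graph $s=Kb$, with $K_0=0$. Differentiating this relation gives the exact renormalization group equation
\begin{equation}
\frac{dK}{dt}=\Gamma_{sb}+\Gamma_{ss}K-K\,\Gamma_{bb}-K\,\Gamma_{bs}K\,.\label{rg}
\end{equation}

Let us relate $K$ to the Wilson coefficients. In flat space the bulk Lagrangian is $\int[-(\nabla\phi)^2/8\pi+(\nabla\times A)^2/32\pi]$. Up to an irrelevant sign, $E_{ij}=\partial_i\partial_j\phi$ and $B_{ij}=\frac12\partial_{(i}(\nabla\times A)_{j)}$. A worldline term with $P_{ij}=\partial\cL/\partial B_{ij}$ gives $(\nabla\times A)_j=2\partial_jw+8\pi P_{ij}\partial_i\delta^3$, and so $\nabla^2w=-4\pi P_{ij}\partial_i\partial_j\delta^3$. This is the same Poisson equation as in the electric case, and higher multipoles work in the same way. The multipole expansion of the Green's function then gives $s_\ell=(4\pi/M)\,\partial\cL/\partial b_\ell$, which is the normalization in \eqref{lag}.

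Now include the non-linear diagrams. In a mass-independent scheme, such as dimensional regularization with minimal subtraction, the perturbation is linear in the renormalized moments $\tilde b(\mu)$ and $\tilde s(\mu)=(4\pi/M)\,\partial\cL/\partial\tilde b$. The coefficient functions depend on $\mu$ only through $\log\mu r$. Setting these logarithms to zero, we see that $(\tilde b,\tilde s)=S\,(b,s)$ at equal $\mu$, with a matrix $S$ {\it independent of} $\mu$. The linear matching \cite{smolkin,hui} states that $S=1+\cO(\eps)$. The Wilson coefficients are therefore
\begin{equation}
\tilde K=(S_{sb}+S_{ss}K)\,(S_{bb}+S_{bs}K)^{-1}\,.\label{scheme}
\end{equation}
We will not need to know $S$. We say that a scheme respects the symmetry if $S$ commutes with $\sigma$. Its diagonal blocks are then even in $\eps$, and its off-diagonal blocks are odd. One such transformation is $s\to s-\eps K_1b$. Applying it if necessary, we take $K_1=0$ from now on, in line with the vanishing of the quadratic response \cite{iteanu}. By \eqref{scheme}, all schemes which respect the symmetry then have the same $K_2$.

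\subsection{Monodromy and the leading logarithms}\label{sec:mono}

Regularity on the horizon ties $K$ to $\Gamma$. We work at $t=0$. Let $\cH=\{(b,Kb)\}$ be the space of regular solutions. Their reflections $w(-x,-\hat n,-\eps)$ are solutions on $x<-1$ which are meromorphic at $x=-1$. We continue them to $x>1$ through the lower half-plane, where $\log(-x)=\log x+i\pi$, and obtain the space
\begin{equation}
\cH'=e^{i\pi\Gamma}\sigma\cH=\{(b,K'b)\}\,,\qquad K'=\cO(\eps)\,.\label{Hprime}
\end{equation}
By (c) and (d), $\Omega$ vanishes on $\cH'$. Moreover, any solution orthogonal to $\cH'$ belongs to it. Indeed, modulo $\cH'$ such a solution has the form $(0,s)$, and the lowest order term of $s$ must obey $b\cdot s=0$ for all $b$.

Let $\cM$ be the monodromy along a loop which starts at $x>1$, runs through the lower half-plane, circles $x=-1$ counterclockwise and returns the same way. It preserves $\Omega$ and fixes every $v\in\cH'$. For any solution $u$ we then have
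\[
\Omega(\cM u-u,v)=\Omega(\cM u,\cM v)-\Omega(u,v)=0\,,
\]
and so $(\cM-1)u\in\cH'$. At $\eps=0$, Eq.~\eqref{pq} gives $(\cM-1)(0,s)=2\pi i\,(s,0)$.

A large circle is homotopic to a loop around $x=1$ followed by the loop just described. The first acts trivially on $\cH$, so $e^{2\pi i\Gamma}=\cM$ on $\cH$. Writing $(b,Kb)=(b,K'b)+(0,(K-K')b)$, we arrive at the identity
\begin{equation}
\frac{e^{2\pi i\Gamma}-1}{2\pi i}\,(b,Kb)=(b',K'b')\,,\qquad b'=\big[1+\cO(\eps)\big](K-K')\,b\,.\label{key}
\end{equation}

The second component of the right-hand side is $\cO(\eps^2)$. Hence $\Gamma_{sb}$ has no term of order $\eps$, and by \eqref{parity} it is $\cO(\eps^3)$. Since $K=\cO(\eps^2)$, it follows that
\[
\Gamma(b,Kb)=\big(\Gamma_{bb}\,b+\cO(\eps^3),\ \Gamma_{sb}\,b+\cO(\eps^4)\big)\,,\qquad\Gamma^2(b,Kb)=\cO(\eps^4)\,.
\]
The same estimates hold on $\sigma\cH$, which is the graph of $-K(-\eps)$. Thus \eqref{Hprime} gives $K'=-\eps^2K_2+\cO(\eps^3)$, so that $b'=2\eps^2K_2b+\cO(\eps^3)$ and $K'b'=\cO(\eps^4)$. We define $\gamma=2K_2$. The two components of \eqref{key}, together with \eqref{parity}, now give
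\begin{equation}
\Gamma_{bb}=\eps^2\gamma+\cO(\eps^4)\,,\qquad\Gamma_{sb}=\cO(\eps^5)\,.\label{Gbb}
\end{equation}
In other words, $\gamma$ is also the anomalous dimension of the applied tide.

It remains to find $\Gamma_{ss}$. For $\eps$-independent $b$ and $\bar b$, the product $\Omega((b,0),(\bar b,0))$ is odd in $\eps$ by (c). It is $\cO(\eps^2)$, because $\Omega$ vanishes on $\cH$ and $K=\cO(\eps^2)$. It is therefore $\cO(\eps^3)$. The vanishing of $\Omega$ on $\cH$ at order $\eps^2$ then says that $\gamma$ is symmetric. Next take $u=(b,0)$ and $v=(0,s)$ in $\Omega(\Gamma u,v)+\Omega(u,\Gamma v)=0$. The off-diagonal blocks of $\Gamma$ do not contribute at order $\eps^2$, and we find
\begin{equation}
\Gamma_{ss}=-\eps^2\gamma+\cO(\eps^4)\,.\label{Gss}
\end{equation}

We can now solve \eqref{rg}. Its right-hand side is $\cO(\eps^4)$, so the $K_n$ with $n\le3$ do not run. Assign the weight $n-2j$ to the monomial $\eps^nt^j$, so that integration over $t$ lowers the weight by two. If $K$ has weight at least two, the terms $\Gamma_{ss}K$ and $K\Gamma_{bb}$ have weight at least four, and the other two have weight at least five. By induction on $n$, all terms of $K$ do have weight at least two. Those of weight exactly two obey
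\[
\frac{dK_{\rm LL}}{dt}=-\eps^2\big(\gamma K_{\rm LL}+K_{\rm LL}\gamma\big)\,,\qquad K_{\rm LL}(0)=\tfrac12\eps^2\gamma\,,
\]
with solution
\begin{equation}
K_{\rm LL}(\mu)=\tfrac12\,\eps^2\gamma\;(\mu M)^{2\eps^2\gamma}\,.\label{LL}
\end{equation}
Expanding in $\eps$ gives \eqref{main}. By (a), $\gamma$ has finitely many non-zero diagonals, so its powers involve only finite sums.

In any other scheme, \eqref{scheme} reads $\tilde K=S_{sb}S_{bb}^{-1}+K+\cdots$. The first term does not depend on $\mu$. The omitted terms contain $K$ and at least one more power of $\eps$, so they have weight at least three, and they do not depend on $\mu$ through order $\eps^3$. The same is true of the changes produced by rescaling $\mu$, or by redefining $M$ and the background moments at relative order $\eps$. This establishes {\it (i)}.\footnote{In agreement with \cite{pmp,bucciotti}, the point mass alone does not make $K_{2k}$ run: its contribution is $\Gamma_{sb}$, which is odd in $\eps$. The running comes from dressing the cubic Love numbers.}

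\subsection{The anomalous dimension does not vanish}\label{sec:nonzero}

Since $\gamma$ is real and symmetric, $\gamma^2v=0$ implies $\gamma v=0$ for any vector $v$ with finitely many entries. Thus $\gamma\ne0$ implies $\gamma^k\neq0$ for all $k$. By \eqref{Gbb}, $\gamma_{\ell'\ell}$ is the coefficient of $\eps^2p_{\ell'}Y_{\ell'}\log x$ in the regular solution which starts as $w_0=p_\ell Y_\ell$.

In the magnetic sector we compute it with ordinary degenerate perturbation theory. The states $|j,J\rangle=\sqrt{2j+1}\,p_jY_J$ are orthonormal on $[-1,1]\times S^2$, and are eigenstates of $L_0$ with eigenvalue $(j-J)(j+J+1)$. The polynomials $\cU_n$ act on them through
\begin{align}
x\,|j,J\rangle&=c_{j+1}|j+1,J\rangle+c_j|j-1,J\rangle\,,& c_j^2&=\frac{j^2-4}{4j^2-1}\,,\nonumber\\
y\,|j,J\rangle&=d_{J+1}|j,J+1\rangle+d_J|j,J-1\rangle\,,& d_J^2&=\frac{J^2-m^2}{4J^2-1}\,.\label{rec}
\end{align}
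Since $\cU_1$ is odd, $\cU_1w_0$ contains only states with $j+J$ odd. On these $L_0$ is invertible, so $w_1=L_0^{-1}\cU_1w_0$ is a polynomial in $x$. (It has $s=0$, so $K_1=0$ without any shift.) At second order the source $\cU_2w_0+\cU_1w_1$ may have components with $j=J$. A source $p_JY_J$ is solved by $Y_J\,\partial_\nu p_\nu|_{\nu=J}/(2J+1)$, whose logarithmic part at large $x$ is $p_JY_J\log x/(2J+1)$. Therefore
\begin{align}
\gamma_{\ell'\ell}&=\frac{H_{\ell'\ell}}{\sqrt{(2\ell'+1)(2\ell+1)}}\,,\nonumber\\
H_{\ell'\ell}&=\langle\ell',\ell'|\,\cU_2|\ell,\ell\rangle+\sum_{j+J\ {\rm odd}}
\frac{\langle\ell',\ell'|\,\cU_1|j,J\rangle\langle j,J|\,\cU_1|\ell,\ell\rangle}{(j-J)(j+J+1)}\,.\label{H}
\end{align}

Let $\ell'=\ell\to\infty$ at fixed $m$. The sum has a bounded number of terms, each of order $1/\ell$, and drops out. Also $c_j,d_J\to1/2$, so the expectation value of a polynomial tends to its average over uniform angles $\chi$ and $\theta$, with $x=\cos\chi$ and $y=\cos\theta$. The square bracket in \eqref{pot} is odd under $x\leftrightarrow y$ and averages to zero. We are left with
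\begin{equation}
\lim_{\ell\to\infty}H_{\ell\ell}=\frac{2m^2}{\pi^2}\int_0^\pi\! d\chi\int_0^\pi\! d\theta\;\frac{V_1^2+V_2}{\sin^2\theta}\,.\label{positive}
\end{equation}
The integral runs over the interior of the black hole, where $\varrho$ is real. There \eqref{V} gives $V_2=\int_0^\varrho\varrho\,(U_\varrho^2+U_z^2)\,d\varrho\ge0$, which vanishes identically only if $U$ is constant. The limit \eqref{positive} is thus strictly positive for every non-trivial tide.\\

In the electric sector we use one number from the literature. It was found in \cite{zhang}, in agreement with \cite{pmp2}, that the applied tide $\delta\phi\sim\eps\,x^2P_2(y)+\eta\,x^3\sin^3\theta\cos3\varphi$ induces the symmetry-breaking decaying term $\frac{448}{2475}\,\eps^2\eta\,x^{-4}\sin^3\theta\cos3\varphi$. This term is a homogeneous solution on Schwarzschild, so its amplitude is gauge invariant. Since $q_3/p_3\to\frac{16}{105}x^{-7}$, it corresponds to
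\begin{equation}
\gamma_{33}=2\cdot\frac{105}{16}\cdot\frac{448}{2475}=\frac{392}{165}\qquad(m=3)\,.
\end{equation}
This completes {\it (ii)}. In particular $(\gamma^2)_{33}\geq\gamma_{33}^2>0$, so the coupling of four electric quadrupoles to two octupoles runs.

\subsection{Quadrupolar tides, binaries and open issues}

We now evaluate the magnetic $\gamma$ for the background $U=z^2+\varrho^2/2$, which has $E_{ij}=\eps M^{-2}\,{\rm diag}(-1,-1,2)$. From \eqref{V}, $V_1=-2x(1-y^2)$ and $V_2=\varrho^4/4+2\varrho^2z^2$, so that
\begin{align}
\cU_1&=4x\,(6y^2-2-m^2)\,,\nonumber\\
\cU_2&=4(x^2-y^2)(3x^2y^2+x^2+y^2-1)\label{U12}\\
&\quad+m^2\big[\tfrac12(1-x^2)^2(1-y^2)+4x^2y^2(1-x^2)+8x^2(1-y^2)\big]\,.\nonumber
\end{align}
Even and odd $\ell$ decouple. We assumed $m\geq2$ only to exclude $\ell=0,1$, so for even $\ell$ we may also take $m=1$. As $\cU_1$ is linear in $x$ and $\cU_2$ has no $x^4y^4$ term, $H_{\ell'\ell}$ vanishes unless $\ell'=\ell$ or $\ell\pm2$.

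With $\lambda=\ell(\ell+1)$, Eq.~\eqref{rec} gives
\[
\langle y^2\rangle_\ell=\frac{2\lambda-1-2m^2}{4\lambda-3}\,,\qquad
\langle y^4\rangle_\ell=\frac{3\,[2\lambda^2-8\lambda+3+(10-4\lambda)m^2+2m^4]}{(4\lambda-3)(4\lambda-15)}\,,
\]
and the moments of $x$ follow by setting $m=2$. Define $f_\ell=6\langle y^2\rangle_\ell-2-m^2$. The intermediate states in the diagonal element have $j=\ell\pm1$ and $J=\ell,\ell\pm2$, and so
\begin{align}
H_{\ell\ell}&=\langle\cU_2\rangle_\ell+8f_\ell^2\Big[\frac{c_{\ell+1}^2}{\ell+1}-\frac{c_\ell^2}{\ell}\Big]
-96\,d_{\ell+1}^2d_{\ell+2}^2\Big[\frac{3c_{\ell+1}^2}{\ell+2}+\frac{c_\ell^2}{\ell+1}\Big]\nonumber\\
&\quad+96\,d_\ell^2d_{\ell-1}^2\Big[\frac{c_{\ell+1}^2}{\ell}+\frac{3c_\ell^2}{\ell-1}\Big]
=\frac{2m^2\,(F_0-m^2F_1)}{\lambda(\lambda-2)(4\lambda-3)^2(4\lambda-15)}\,,\label{diag}
\end{align}
where
\begin{align*}
F_0&=75\lambda^5-499\lambda^4-2356\lambda^3+13632\lambda^2+12312\lambda-4320\,,\\
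F_1&=5\lambda^4-4\lambda^3-5664\lambda^2+19224\lambda+34560\,.
\end{align*}
In the off-diagonal element $j=\ell+1$ and $J=\ell,\ell+2$. Let $\xi_x=\langle x^2\rangle_\ell+\langle x^2\rangle_{\ell+2}$, and likewise for $\xi_y$. With $\kappa=(\ell+1)(\ell+2)$,
\begin{align}
\frac{H_{\ell+2,\ell}}{c_{\ell+1}c_{\ell+2}d_{\ell+1}d_{\ell+2}}
&=12(\xi_x-\xi_y)-m^2\big(\tfrac92\xi_x+3\big)+48\Big[\frac{f_\ell}{\ell+1}-\frac{f_{\ell+2}}{\ell+2}\Big]\nonumber\\
&=-\frac{6m^2\,(5\kappa^2-6\kappa+360)}{\kappa\,(4\kappa-15)}\,.\label{off}
\end{align}
For $\ell=2$ we have $\langle x^2\rangle=1/7$ and $\langle x^4\rangle=1/21$, and the values are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
m&\langle y^2\rangle&\langle y^4\rangle&\langle\cU_2\rangle&\text{sum in \eqref{H}}&\gamma_{22}&(\gamma^2)_{22}\\\hline
0&\frac{11}{21}&\frac37&-\frac{64}{147}&\frac{64}{147}&0&0\\
1&\frac37&\frac5{21}&\frac{184}{147}&-\frac{72}{147}&\frac{16}{105}&\frac{5888}{190575}\\
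2&\frac17&\frac1{21}&\frac{800}{147}&\frac{1440}{147}&\frac{64}{21}&\frac{118784}{12705}
\end{array}
\]

Take $m=1$ or $2$, and $\ell$ even. The diagonal elements are positive. For $\ell=2$ this is in the table, and for $\lambda\geq20$ it follows from
\[
F_0-m^2F_1\geq\lambda^3(75\lambda^2-519\lambda-2356)+(13632\lambda^2-64584\lambda-142560)>0\,.
\]
The off-diagonal elements \eqref{off} are negative. Conjugating $\gamma$ with the signs $(-1)^{\ell/2}$ makes all its entries non-negative, so that $(\gamma^k)_{22}\geq(\gamma_{22})^k>0$. The operators $E^{2k}B^2$ therefore run for every $k\geq2$.

For $w\to\frac12B_{ij}x^ix^j$ one has $b_2^2=\frac{32\pi}{45}M^4\tr B^2$. Also $\eps^2=\frac16M^4\tr E^2$. For axisymmetric $E_{ij}$, and $B_{ij}$ of definite $m$, Eqs.~\eqref{lag} and \eqref{LL} then give
\begin{equation}
\cL_{E^2B^2}=\frac{\gamma_{22}}{135}\,M^9\tr E^2\tr B^2\,,\qquad
\mu\frac{\partial\cL_{E^4B^2}}{\partial\mu}=\frac{(\gamma^2)_{22}}{405}\,M^{13}(\tr E^2)^2\tr B^2\,.\label{quad}
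\end{equation}
The first relation also holds for $m=0$. In that case \eqref{diag} and \eqref{off} vanish, so the regular solution is a $\sigma$-invariant polynomial through order $\eps^2$, with no induced moment.\footnote{For $m=0$ there is a component with $J=0$, which is not resonant since $j\geq2$. It carries no NUT charge, because the conserved flux $(x^2-1)\int_{S^2}e^{-4\phi}\partial_x(e^{2\phi}w)$ vanishes at $x=-1$.}

The symmetric square of a quadrupole contains angular momenta $0$, $2$ and $4$, so there are three $E^2B^2$ invariants:
\[
\cL_{E^2B^2}=M^9\big[C_1\tr E^2\tr B^2+C_2(\tr EB)^2+C_3\tr(E^2B^2)\big]\,.
\]
Setting $E={\rm diag}(-1,-1,2)$ and $\tr B^2=1$, the cases $m=0,1,2$ of \eqref{quad} read
\[
6C_1+6C_2+3C_3=0\,,\qquad6C_1+\tfrac52C_3=\tfrac{32}{4725}\,,\qquad6C_1+C_3=\tfrac{128}{945}\,.
\]
Their solution is \eqref{EEBB}, which establishes {\it (iii)}.\\

A companion of mass $M'$ on a circular orbit, with radius $R$ and relative velocity $v$, produces $\tr E^2=6M'^2/R^6$ and $\tr B^2=18M'^2v^2/R^6$. The magnetic tide has $m=1$ about the line joining the bodies. At leading order \eqref{EEBB} becomes
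\begin{equation}
\cL_{E^2B^2}=\frac{64}{525}\,\frac{M^9M'^4v^2}{R^{12}}\,.
\end{equation}
This is a twelfth Post-Newtonian (12PN) effect. The non-zero cubic electric couplings start nominally at 13PN, and are further suppressed because the Newtonian tide is axisymmetric \cite{bucciotti,zhang}. Magnetic terms thus come first among the known static couplings, as anticipated in \cite{source}, although only through their mixing with the electric field. The effect is far smaller than those of absorption and dynamical tides.

Several issues remain open. In the magnetic sector the symmetry acts on the scalar dual to $A_i$. A regulator which continues the vector $A_i$ itself to other dimensions need not respect it, and could shift the constants in \eqref{EEBB}. We have not computed such shifts, which cannot affect \eqref{main}. We have also not determined the subleading logarithms, the values of the Love numbers of even order, or the operators which are invisible to linear perturbations of an axisymmetric background.

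\begin{thebibliography}{99}
\small
\bibitem{nrgr} W.~D.~Goldberger and I.~Z.~Rothstein, Phys.\ Rev.\ D {\bf 73}, 104029 (2006), hep-th/0409156.
\bibitem{source} V.~Cardoso and R.~A.~Porto, ``Analytic approximations, perturbation theory, effective field theory methods and their applications,'' Gen.\ Rel.\ Grav.\ {\bf 46}, 1682 (2014).
\bibitem{smolkin} B.~Kol and M.~Smolkin, JHEP {\bf 02}, 010 (2012), arXiv:1110.3764.
\bibitem{nagar} T.~Damour and A.~Nagar, Phys.\ Rev.\ D {\bf 80}, 084035 (2009), arXiv:0906.0096.
\bibitem{poisson} T.~Binnington and E.~Poisson, Phys.\ Rev.\ D {\bf 80}, 084018 (2009), arXiv:0906.1366.
\bibitem{hui} L.~Hui, A.~Joyce, R.~Penco, L.~Santoni and A.~R.~Solomon, JCAP {\bf 04}, 052 (2021), arXiv:2010.00593.
\bibitem{riva} M.~M.~Riva, L.~Santoni, N.~Savi\'c and F.~Vernizzi, Phys.\ Lett.\ B {\bf 854}, 138710 (2024), arXiv:2312.05065.
\bibitem{iteanu} S.~Iteanu, M.~M.~Riva, L.~Santoni, N.~Savi\'c and F.~Vernizzi, JHEP {\bf 02}, 174 (2025), arXiv:2410.03542.
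\bibitem{gurlebeck} N.~G\"urlebeck, Phys.\ Rev.\ Lett.\ {\bf 114}, 151102 (2015), arXiv:1503.03240.
\bibitem{comb} O.~Combaluzier-Szteinsznaider, L.~Hui, L.~Santoni, A.~R.~Solomon and S.~S.~C.~Wong, JHEP {\bf 03}, 124 (2025), arXiv:2410.10952.
\bibitem{kehagias} A.~Kehagias and A.~Riotto, JCAP {\bf 05}, 039 (2025), arXiv:2410.11014.
\bibitem{pmp} J.~Parra-Martinez and A.~Podo, ``Naturalness of vanishing black-hole tides,'' arXiv:2510.20694.
\bibitem{bucciotti} B.~Bucciotti, ``Nonzero cubic Love numbers of Schwarzschild black holes,'' arXiv:2611.25059.
\bibitem{zhang} A.~Zhang, ``Horizon Resonances Give Black Holes Cubic Love Numbers,'' arXiv:2612.01349.
\bibitem{pmp2} J.~Parra-Martinez and A.~Podo, ``Cubic Love numbers of Schwarzschild black holes: symmetry and general multipoles,'' arXiv:2612.04246.
\bibitem{complex} ``On the Complex Origin of Love,'' arXiv:2612.49200.
\bibitem{andiwalter} W.~D.~Goldberger and A.~Ross, Phys.\ Rev.\ D {\bf 81}, 124015 (2010), arXiv:0912.4254.
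\bibitem{castro} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez, Class.\ Quant.\ Grav.\ {\bf 30}, 165005 (2013), arXiv:1304.3781.
\bibitem{ivanov} M.~M.~Ivanov, Y.~Li, J.~Parra-Martinez and Z.~Zhou, Phys.\ Rev.\ Lett.\ {\bf 135}, 141401 (2025), arXiv:2504.07862.
\bibitem{geroch} R.~Geroch and J.~B.~Hartle, J.\ Math.\ Phys.\ {\bf 23}, 680 (1982).
\bibitem{buchdahl} H.~A.~Buchdahl, Phys.\ Rev.\ {\bf 115}, 1325 (1959).
\bibitem{frolov} V.~P.~Frolov and N.~S\'anchez, Phys.\ Rev.\ D {\bf 33}, 1604 (1986); see also V.~Moncrief, Annals Phys.\ {\bf 141}, 83 (1982).
\end{thebibliography}

\end{document}
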